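\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\title{Global classical solutions with arbitrarily large radial data to the non-conservative compressible two-fluid model: persistence of both phases and exponential relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
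The averaged two-fluid equations, with two velocities and one common pressure, are a basic model of gas--liquid flow. They are not in conservation form, and their inviscid part is in general not hyperbolic. For the viscous model of Bresch, Desjardins, Ghidaglia and Grenier without capillarity, global weak solutions are known, but the existence of global classical solutions with large data in more than one space dimension has remained open. We settle this problem for radially symmetric flows in a disc, center included, and in annuli and spherical shells. For all adiabatic exponents $\gamma_1,\gamma_2>1$, all positive viscosity constants, and data of any size in which both phases are present everywhere, there is a unique global classical solution. Moreover, both volume fractions are bounded away from zero uniformly in time, so that no single-phase point appears in finite or infinite time. The solution converges exponentially in $C^1$ to a rest state with constant pressure and a possibly non-constant volume fraction.

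The main obstacle is that the two effective velocities are coupled through a matrix of rank one and are transported by different flows. The maximum principle and the $L^p$ entropies available for a single fluid are therefore lost. We show instead that the $L^{2+\varepsilon}$ entropy grows at an exponential rate of order only $\varepsilon^2$, which is slow enough to give uniform convergence of the densities up to the center. A maximum principle with weights built from the limiting volume fractions then leads to the uniform lower bounds.
\end{abstract}

\tableofcontents

\section{Introduction}

Two viscous, compressible, interpenetrating fluids in a domain $\Omega\subset\mathbb R^N$ are described, after averaging, by the system
\begin{equation}\label{sys}
\begin{cases}
\partial_tR_i+\dv(R_i\bu_i)=0,\\
\partial_t(R_i\bu_i)+\dv(R_i\bu_i\otimes\bu_i)+\alpha_i\nabla P=\nu_i\dv(R_i\mathbb D\bu_i),\\
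R_i=\alpha_i\rho_i,\qquad \alpha_1+\alpha_2=1,\qquad P=A_1\rho_1^{\gamma_1}=A_2\rho_2^{\gamma_2},
\end{cases}
\qquad i=1,2.
\end{equation}
Here $\alpha_i$, $\rho_i$, $R_i$ and $\bu_i$ are the volume fraction, the density, the partial density and the velocity of phase $i$. The pressure $P$ is common to both phases, and $\mathbb D\bu=\frac12(\nabla\bu+\nabla\bu^T)$. The constants satisfy
\begin{equation}\label{par}
A_i>0,\qquad \nu_i>0,\qquad \gamma_i>1 .
\end{equation}
Write $\rho_i(P)=(P/A_i)^{1/\gamma_i}$. For $R_1,R_2>0$, the pressure is the unique root of
\begin{equation}\label{closure}
\frac{R_1}{\rho_1(P)}+\frac{R_2}{\rho_2(P)}=1 .
\end{equation}
Thus $P$, $\rho_i$ and $\alpha_i$ are smooth functions of $(R_1,R_2)$.

Models of this type are used in nuclear and petroleum engineering; see \cite{IH,SW}. Several features separate them from the compressible Navier--Stokes equations. The terms $\alpha_i\nabla P$ are non-conservative. The first-order part has complex characteristics when the two velocities are close but different \cite{SW}. Also, every state with $\bu_1=\bu_2=0$ and constant pressure is stationary, whatever the profile of $\alpha_1$, so nothing drives the volume fractions to constants. Since the $i$-th momentum equation degenerates where $\alpha_i=0$, a central question is whether a phase can disappear at some point, in finite time or as $t\to\infty$. For a related Stokes system with constant viscosities, Evje--Wen \cite{EW} gave numerical evidence that single-phase regions and unbounded mass gradients may develop at large times.

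For large data, the known global solutions are weak solutions. Bresch--Desjardins--Ghidaglia--Grenier \cite{BDGG} constructed them on the torus for \eqref{sys} with additional capillary terms and $1<\gamma_i<6$. In one dimension, Bresch--Huang--Li \cite{BHL} removed the capillarity and allowed all $\gamma_i>1$. They also showed that vacuum of the mixture disappears in finite time, after which at least one phase is locally strong. Weak solutions of the capillarity-free system on $\mathbb T^3$, together with weak--strong uniqueness, were obtained recently in \cite{WS}. More is known when the two phases share a single velocity; see \cite{VWY,NP,LSZ}.

Global classical solutions in several dimensions have been constructed near constant states. Cui--Wang--Yao--Zhu \cite{CWYZ} and Li--Wang--Wu--Zhang \cite{LWWZ} treated the model with capillarity, and Evje--Wang--Wen \cite{EWW} treated unequal pressures. The common-pressure problem in $\mathbb R^3$ was solved for small data by Wu--Yao--Zhang \cite{WYZ}. For further developments see \cite{SWYZ,WWZ}. In all these works the phases persist because the solution stays close to a constant. We are not aware of a result on global classical solutions of \eqref{sys} with large data for $N\ge2$.

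For a single fluid with viscosity proportional to the density, the large-data theory rests on the entropy of Bresch--Desjardins \cite{BD} and the associated effective velocity. Haspot \cite{Haspot} used a bound for this velocity to exclude vacuum in one dimension. Radial classical solutions in domains containing the center were obtained by Huang--Meng--Zhang \cite{HMZ} and by Chen--Zhang--Zhu \cite{CZZ}, and flows with swirl were treated by Huang--Lei--Meng \cite{HLM}. For one fluid, the radial effective velocity relaxes towards the fluid velocity along particle paths. For \eqref{sys} this is false, because each effective velocity is also driven by the density gradient of the other phase.

In this paper we study \eqref{sys} with the conditions
\begin{equation}\label{ibc}
(R_i,\bu_i)|_{t=0}=(R_{i,0},\bu_{i,0}),\qquad \bu_i|_{\partial\Omega}=0,
\end{equation}
in one of the domains
\begin{equation}\label{dom}
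\begin{aligned}
&\text{(disc)} &&\Omega=\{|x|<L\}\subset\mathbb R^2, && r_0:=0;\\
&\text{(shell)} &&\Omega=\{r_0<|x|<L\}\subset\mathbb R^N, && r_0>0,\quad N=2,3 .
\end{aligned}
\end{equation}
We consider radial flows, $R_i=R_i(r,t)$ and $\bu_i=u_i(r,t)x/r$ with $r=|x|$. Put
\[
m=N-1,\qquad D_i=\partial_t+u_i\partial_r,\qquad \cL u=u_{rr}+\frac mr u_r-\frac m{r^2}u .
\]
For positive $R_i$ the evolution equations become
\begin{equation}\label{rad}
\begin{cases}
D_iR_i+R_i\big(\partial_ru_i+\frac mr u_i\big)=0,\\[2pt]
D_iu_i+\rho_i^{-1}P_r=\nu_i\cL u_i+\nu_i(\partial_r\log R_i)\,\partial_ru_i,\\[2pt]
u_i(r_0,t)=u_i(L,t)=0 .
\end{cases}
\end{equation}

The paper is arranged as follows. Section \ref{S2} contains the two main theorems and a description of their proofs. Global existence is proved in Section \ref{S3}. In Section \ref{S4} we obtain the time-independent upper bounds and the uniform convergence of the densities. Section \ref{S5} gives the time-independent lower bounds and the convergence in $C^1$. Auxiliary lemmas are collected in Section \ref{S6}.

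\section{Main results}\label{S2}

We first fix the notation. A radial vector field is written in boldface and its radial component in lightface. The norm of $L^q(\Omega)$ is $\norm{\cdot}_q$, and $C^k$ stands for $C^k(\overline\Omega)$, with $C^{3/2}=C^{1,1/2}$. Integrals in $dx$ are over $\Omega$, and sums run over the two phases. The letters $C$ and $c$ denote positive constants that may depend on $\Omega$, on the constants in \eqref{par} and on the initial data, but not on time. Any other dependence is indicated.

The initial data are radial and satisfy
\begin{equation}\label{data}
R_{i,0}\in C^2,\qquad \min_{\overline\Omega}R_{i,0}>0,\qquad \bu_{i,0}\in C^1,\qquad \bu_{i,0}|_{\partial\Omega}=0 .
\end{equation}
The masses $M_i=\int R_{i,0}\,dx$ determine unique constants $\bar P>0$ and $\bar\rho_i=\rho_i(\bar P)$ through
\begin{equation}\label{Pbar}
\frac{M_1}{\bar\rho_1}+\frac{M_2}{\bar\rho_2}=|\Omega| .
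\end{equation}

\subsection{Global classical solutions}

\begin{defi}[Classical solution]
A classical solution on $[0,T]$ is a radial family $(R_i,\bu_i)_{i=1,2}$ with $R_i>0$ on $\overline\Omega\times[0,T]$ and
\[
R_i\in C([0,T];C^2)\cap C^1(\overline\Omega\times[0,T]),\qquad
\bu_i\in C([0,T];C^1)\cap C^{2,1}_{x,t}(\overline\Omega\times(0,T]),
\]
which satisfies \eqref{ibc}, and satisfies \eqref{sys} pointwise for $t>0$. It is global if this holds for every $T>0$.
\end{defi}

\begin{thm}[Global classical solutions]\label{T1}
Assume \eqref{par} and \eqref{dom}. For all radial data satisfying \eqref{data}, the problem \eqref{sys}, \eqref{ibc} has a unique global classical solution.
\end{thm}

\begin{rmk}
There is no restriction on the size of the data or of the relative velocity $\bu_{1,0}-\bu_{2,0}$. No relation between $\nu_1$ and $\nu_2$, or between $\gamma_1$ and $\gamma_2$, is required, and no drag or capillarity is used.
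\end{rmk}

\subsection{Persistence of both phases and large-time behavior}

\begin{thm}[Uniform bounds and exponential relaxation]\label{T2}
The solution in Theorem \ref{T1} satisfies
\begin{equation}\label{unif}
c\le\alpha_i\le1-c,\qquad c\le\rho_i\le C\qquad\text{on }\overline\Omega\times[0,\infty).
\end{equation}
Moreover, there are strictly positive radial functions $\alpha_i^\infty\in C^1$, with $\alpha_1^\infty+\alpha_2^\infty=1$, such that for all $t\ge0$
\begin{equation}\label{conv}
\norm{P(t)-\bar P}_{C^1}+\sum_i\Big(\norm{\bu_i(t)}_{C^1}+\norm{\alpha_i(t)-\alpha_i^\infty}_{C^1}\Big)\le Ce^{-ct}.
\end{equation}
\end{thm}

\begin{rmk}
The limit pressure depends only on the masses, but the limit $\alpha_1^\infty$ does not. Indeed, every radial $C^2$ profile with values in $(0,1)$ gives a stationary solution.
\end{rmk}

\begin{rmk}
In particular, the large-time phase separation and gradient growth seen numerically in \cite{EW} for a constant-viscosity Stokes model do not occur for these solutions of \eqref{sys}.
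\end{rmk}

\begin{rmk}
We do not treat the solid ball in $\mathbb R^3$ or flows with swirl. At the center, our argument needs the two-dimensional estimate \eqref{logpt} below.
\end{rmk}

Let us describe the proofs. The effective velocities $v_i=u_i+\nu_i\partial_r\log R_i$ satisfy
\begin{equation}\label{vintro}
D_iv_i+\frac{b_1v_1+b_2v_2}{\rho_i}=\frac{b_1u_1+b_2u_2}{\rho_i},
\end{equation}
where $b_j$ is comparable to $P\alpha_j$. For one fluid, the zero-order term on the left is a damping and can be discarded in every $L^p$ estimate. Here it has a sign in a weighted $L^2$ space, but not in the corresponding $L^p$ spaces with $p>2$. Its coefficients are not known to be bounded near the center.

For Theorem \ref{T1}, the $L^2$ structure gives $\nabla\sqrt P\in L^2(\Omega\times(0,\infty))$. A radial inequality of Brezis--Gallouet type \cite{BG} then bounds $\norm P_\infty$ by a time-integrable multiple of $\log V$, plus a constant, where $V$ bounds all the $u_i$ and $v_i$. This closes a Gronwall argument and gives $V\le Ce^{Ct}$.

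The resulting lower bound for $R_i$ is doubly exponentially small in time, and Theorem \ref{T2} requires three more steps. First, the relative energy decays exponentially. This can be proved without uniform bounds for the densities.

Second, the defect of positivity in the $L^{2+\varepsilon}$ estimate for \eqref{vintro} is only $O(\varepsilon^2)$. When we interpolate to $L^\infty$, the decay of the energy contributes a rate of order $\varepsilon$. For small $\varepsilon$ the decay wins, and the $R_i$ converge uniformly, although their limits might still have zeros.

Third, because there are exactly two phases, the quantity $\max_j\norm{b_jv_j}_\infty$ would not increase for the homogeneous part of \eqref{vintro} if the $b_j$ were constant. We replace the $b_j$ by smooth positive approximations of their limits, chosen constant where a phase is scarce. This shows that $v_i$ and $\partial_rv_i$ grow more slowly than any exponential. Interpolation then makes $\norm{P_r}_\infty$ integrable in time. Hence $\partial_r\log R_i$ stays bounded, and the limits have no zeros.

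\section{Global classical solutions}\label{S3}

\subsection{Reformulation and local existence}

Define
\[
w_i=\nu_i\partial_r\log R_i,\qquad v_i=u_i+w_i,\qquad
\Gamma=\Big(\frac{\alpha_1}{\gamma_1}+\frac{\alpha_2}{\gamma_2}\Big)^{-1},\qquad b_j=\frac{\Gamma P\alpha_j}{\nu_j}.
\]
Note that $\min_i\gamma_i\le\Gamma\le\max_i\gamma_i$. We have $\partial_r\alpha_i=\alpha_i(\partial_r\log R_i-\gamma_i^{-1}\partial_r\log P)$, and the sum of these two derivatives is zero. Hence
\begin{equation}\label{Pr}
P_r=b_1w_1+b_2w_2 .
\end{equation}
The enthalpy of phase $i$ and its radial derivative are
\begin{equation}\label{f}
h_i=\frac{\gamma_i}{\gamma_i-1}\frac P{\rho_i},\qquad
f_i=\partial_rh_i=\frac{P_r}{\rho_i}=\frac1{\rho_i}\sum_jb_j(v_j-u_j).
\end{equation}
Differentiating the mass equation gives $D_iw_i=-\nu_i\cL u_i-w_i\partial_ru_i$. Therefore every classical solution satisfies
\begin{align}
\partial_tu_i-\nu_i\cL u_i&=(v_i-2u_i)\partial_ru_i-f_i,\label{ueq}\\
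D_iv_i&=-f_i.\label{veq}
\end{align}
Here $\cL u$ is the radial component of $\Delta\bu=\nabla\dv\bu$. We shall often use
\begin{equation}\label{Prho}
P/\rho_i=A_i^{1/\gamma_i}P^{1-1/\gamma_i}\le C(1+P).
\end{equation}

\begin{lema}\label{local}
For radial data satisfying \eqref{data}, there is a unique classical solution on an interval $[0,T_0]$. The time $T_0>0$ depends only on $\Omega$, the constants in \eqref{par}, the masses $M_i$, and an upper bound for the $C^1$ norms of $\bu_{i,0}$ and $\bv_{i,0}=\bu_{i,0}+\nu_i\nabla\log R_{i,0}$.
\end{lema}

\begin{proof}
For continuous radial fields $(\bu,\bv)=(\bu_i,\bv_i)_{i=1,2}$, put
\begin{equation}\label{Rrec}
R_i=\frac{M_ie^{\ell_i}}{\int e^{\ell_i}dx},\qquad \ell_i(r)=\frac1{\nu_i}\int_{r_0}^r(v_i-u_i)\,ds,
\end{equation}
and define $\mathbf f_i[\bu,\bv]$ by the last expression in \eqref{f}. This map is Lipschitz on bounded subsets of $C^0$. It is also continuous on $C^1$, and bounded on bounded subsets of $C^1$.

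Given radial $(\bu,\bv)\in C([0,T_0];C^1)$ with $\bu=0$ on $\partial\Omega$, solve
\[
\partial_t\tilde\bu_i-\nu_i\Delta\tilde\bu_i=(\bv_i-2\bu_i)\cdot\nabla\bu_i-\mathbf f_i[\bu,\bv],\qquad
\partial_t\tilde\bv_i+\bu_i\cdot\nabla\tilde\bv_i=-\mathbf f_i[\bu,\bv],
\]
with the given initial values and $\tilde\bu_i=0$ on $\partial\Omega$. We use Duhamel's formula for the first equation and characteristics for the second. The new fields are $O(N)$-equivariant, hence radial. By Lemma \ref{heat}, for small $T_0$ this map preserves a large ball of $C([0,T_0];C^1)$. On that ball it has Lipschitz constant $O(\sqrt{T_0})$ for the norm $\sup_t(\norm\bu_{C^1}+\norm\bv_{C^0})$. The iterates therefore converge to a solution of \eqref{ueq}--\eqref{veq} in integral form, with $\bu\in C([0,T_0];C^1)$ and $\bv$ Lipschitz in $x$.

By \eqref{Rrec}, the coefficients $b_j/\rho_i$ belong to $C([0,T_0];C^1)$. Regard \eqref{veq} as a linear Volterra system for $\bv$ along the two $C^1$ flows. Its Picard iteration converges in $C([0,T_0];C^1)$, and its continuous solution is unique. Thus $\bv\in C^1(\overline\Omega\times[0,T_0])$. The right side of \eqref{ueq} is bounded, so parabolic $L^q$ estimates make it H\"older continuous for $t>0$. Schauder estimates then give $\bu\in C^{2,1}_{x,t}$ for $t>0$; see \cite[Chapter IV]{LSU}.

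Subtracting \eqref{ueq} from \eqref{veq}, we find $\partial_tw_i+\partial_r(u_iw_i+\nu_i\dv\bu_i)=0$. Hence
\[
\partial_tR_i+\dv(R_i\bu_i)=k_i(t)R_i
\]
for some function $k_i$. Since $\int R_i\,dx=M_i$, integration over $\Omega$ gives $k_i=0$. So we have a classical solution. Conversely, every classical solution satisfies \eqref{Rrec} and is a fixed point of the above map. The same Lipschitz estimate gives uniqueness.
\end{proof}

\subsection{Energy and entropy estimates}

In the rest of this section, $(R_i,\bu_i)$ is the classical solution on its maximal interval $[0,T^*)$. Set
\[
G_i=\frac{\bar P}{\gamma_i-1}\big(x_i^{\gamma_i}-1-\gamma_i(x_i-1)\big)\ge0,\qquad x_i=\frac{\rho_i}{\bar\rho_i},
\]
and
\begin{gather*}
E(t)=\sum_i\int\Big(\frac12R_iu_i^2+\alpha_iG_i\Big)dx,\qquad
\cA(t)=\int\frac{P_r^2}{P}\,dx,\\
\cD(t)=\sum_i\nu_i\int R_i|\nabla\bu_i|^2dx=\sum_i\nu_i\int R_i\Big((\partial_ru_i)^2+m\frac{u_i^2}{r^2}\Big)dx .
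\end{gather*}
The next proposition is the radial form of the energy and BD entropy estimates of \cite{BDGG,BHL}.

\begin{prop}\label{basic}
We have $E'+\cD=0$, and
\begin{equation}\label{BD}
\sup_{t<T^*}\sum_i\Big(\int R_i(u_i^2+w_i^2)\,dx+\norm{\sqrt{R_i}}_{H^1}^2\Big)+\int_0^{T^*}(\cD+\cA)\,dt\le C .
\end{equation}
\end{prop}

\begin{proof}
Let $W=\sum_iR_ie_i$, where $e_i=P/((\gamma_i-1)\rho_i)$. Since $de_i=P\rho_i^{-2}d\rho_i$, we have $R_i\,de_i=P(\rho_i^{-1}dR_i-d\alpha_i)$. Thus $dW=\sum_ih_i\,dR_i$, and
\[
\frac d{dt}\int W\,dx=\sum_i\int R_iu_i\partial_rh_i\,dx=\sum_i\int\alpha_iu_iP_r\,dx .
\]
The momentum equations give
\begin{equation}\label{kin}
\frac12\frac d{dt}\int R_iu_i^2\,dx+\nu_i\int R_i|\nabla\bu_i|^2dx=-\int\alpha_iu_iP_r\,dx .
\end{equation}
Since $\sum_i\alpha_iG_i=W-\sum_ih_i(\bar P)R_i+\bar P$ and the masses are conserved, $E'+\cD=0$.

By \eqref{veq}, $\frac12\frac d{dt}\int R_iv_i^2\,dx=-\int\alpha_iv_iP_r\,dx$. Subtract \eqref{kin}, divide by $\nu_i$, sum over $i$, and use \eqref{Pr}. This gives
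\[
\frac d{dt}\sum_i\frac1{2\nu_i}\int R_i(v_i^2-u_i^2)\,dx+\int\frac{P_r^2}{\Gamma P}\,dx=\sum_i\int R_i|\nabla\bu_i|^2dx\le C\cD .
\]
Integration in time proves \eqref{BD}.
\end{proof}

For a radial $g\in H^1(\Omega)$, the Cauchy--Schwarz inequality gives, in both cases of \eqref{dom},
\begin{equation}\label{logpt}
|g(r)-g(L)|\le C\norm{\nabla g}_2\big(\log(L/r)\big)^{1/2},\qquad |g(L)|\le C\norm g_{H^1}.
\end{equation}
Apply this to $g=\sqrt{R_i}$. At each point some $\alpha_j$ is at least $1/2$, and then $P\le A_j(2R_j)^{\gamma_j}$. Consequently,
\begin{equation}\label{Rlog}
R_i(r,t)\le C\Lambda(r),\qquad P(L,t)\le C,\qquad\text{where }\Lambda(r)=1+\log(L/r).
\end{equation}

\subsection{Upper and positive lower bounds on finite time intervals}

Define the nondecreasing function
\[
V(t)=e+\max_i\sup_{0\le s\le t}\big(\norm{u_i(s)}_\infty+\norm{v_i(s)}_\infty\big).
\]

\begin{prop}\label{Vexp}
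For $0\le t<T^*$,
\begin{equation}\label{Vbound}
\log V(t)+\int_0^t\norm{P(s)}_\infty ds\le C(1+t),
\end{equation}
and
\begin{equation}\label{RV}
e^{-CV(t)}\le R_i(r,t)\le e^{CV(t)} .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{logpt} with $g=\sqrt P$, and by \eqref{Rlog},
\[
P(r,t)\le C\big(1+\cA(t)\log(L/r)\big).
\]
By \eqref{Pr}, $|\partial_r\log P|\le CV$. So if $r_0\le r<L/V$, then $P(r,t)\le CP(L/V,t)$. It follows that
\begin{equation}\label{Psup}
\norm{P}_\infty\le C(1+\cA\log V).
\end{equation}
From \eqref{f} and \eqref{Prho} we get $\norm{f_i}_\infty\le C(1+\cA\log V)V$. Apply Lemma \ref{maxp} to \eqref{ueq}, and integrate \eqref{veq} along characteristics. This gives
\[
V(t)\le\widetilde V(t):=C+C\int_0^t(1+\cA\log V)V\,ds .
\]
Hence $(\log\widetilde V)'\le C(1+\cA\log\widetilde V)$. Since $\int_0^{T^*}\cA\,dt\le C$, Gronwall's inequality yields $\log V\le C(1+t)$. Integrating \eqref{Psup} completes the proof of \eqref{Vbound}. Finally, \eqref{RV} follows from \eqref{Rrec}.
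\end{proof}

\subsection{Higher-order estimates}

Put $z_i=\partial_rv_i$. Write \eqref{veq} in integral form along the flow of $u_i$, and differentiate with respect to the initial position. We find that $z_i$ is $C^1$ along this flow, and
\begin{equation}\label{zeq}
D_iz_i+\frac{b_1z_1+b_2z_2}{\rho_i}
=-z_i\partial_ru_i+\sum_j\frac{b_j}{\rho_i}\partial_ru_j-\sum_jw_j\,\partial_r\Big(\frac{b_j}{\rho_i}\Big).
\end{equation}
Since $|\partial_r\log P|+|\partial_r\alpha_j|\le CV$, estimate \eqref{Prho} gives
\begin{equation}\label{bder}
\frac{b_j}{\rho_i}\le C(1+P),\qquad \Big|\partial_r\Big(\frac{b_j}{\rho_i}\Big)\Big|\le C(1+P)V .
\end{equation}

\begin{prop}\label{high}
If $T^*<\infty$, then $\sup_{t<T^*}\sum_i(\norm{\bu_i}_{C^1}+\norm{\bv_i}_{C^1})<\infty$.
\end{prop}

\begin{proof}
By Proposition \ref{Vexp}, the functions $V$, $R_i$ and $P$ are bounded for $t<T^*$. Lemma \ref{heat} and \eqref{ueq} give
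\[
\norm{\bu_i(t)}_{C^1}\le C+C(T^*)\int_0^t(t-s)^{-1/2}\big(1+\norm{\bu_i(s)}_{C^1}\big)ds .
\]
The singular Gronwall inequality bounds $\norm{\bu_i}_{C^1}$. Then \eqref{zeq} is a linear system for $(z_1,z_2)$ with bounded coefficients and bounded source, so the $z_i$ are bounded. In the disc, $|v_i|/r\le\norm{z_i}_\infty$ because $v_i(0,t)=0$. Thus $\norm{\bv_i}_{C^1}$ is bounded in both cases of \eqref{dom}.
\end{proof}

\subsection{The proof of Theorem \ref{T1}}

Suppose that $T^*<\infty$. By Proposition \ref{high} and the conservation of mass, Lemma \ref{local} applies at every initial time $t<T^*$ with one and the same $T_0$. Taking $t>T^*-T_0$ extends the solution beyond $T^*$, which is a contradiction. Hence $T^*=\infty$. Uniqueness follows from Lemma \ref{local}. \qed

\section{Uniform upper bounds and convergence of the densities}\label{S4}

From now on $(R_i,\bu_i)$ is the global solution. We use the two-dimensional Gagliardo--Nirenberg inequalities
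\begin{equation}\label{GN}
\norm g_6^6\le C\norm g_2^2\norm g_{H^1}^4,\qquad
\norm g_\infty\le C_p\norm g_{W^{1,p}}^{2/p}\norm g_p^{1-2/p}\quad(p>2).
\end{equation}
They also hold for radial functions on a three-dimensional shell, where the measures $r^2dr$ and $r\,dr$ are comparable.

\subsection{Exponential decay of the energy}

We add a cross term to the energy, a device familiar for one fluid; see for instance \cite{FZZ}. Here the cross term is built on a linear combination of $R_1$ and $R_2$ that vanishes at every rest state with the given masses.

\begin{prop}\label{decay}
We have $E(t)\le Ce^{-ct}$. Moreover, there is $c_1>0$ such that
\begin{equation}\label{L1}
\norm{R_i(s)-R_i(t)}_1\le Ce^{-c_1t}\qquad\text{for }0\le t\le s\le t+1 .
\end{equation}
\end{prop}

\begin{proof}
Set
\[
S=\frac{R_1}{\bar\rho_1}+\frac{R_2}{\bar\rho_2}-1=\sum_i\alpha_i(x_i-1),\qquad \psi=\sqrt{1+S}-1,\qquad Q=\int(P-\bar P)S\,dx .
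\]
By \eqref{Pbar}, $\int S\,dx=0$. By \eqref{BD}, $\norm\psi_{H^1}\le C$. For $\gamma>1$ and $x>0$,
\[
c_\gamma(\sqrt x-1)^2\le x^\gamma-1-\gamma(x-1)\le C_\gamma(x^\gamma-1)(x-1),
\]
as one sees by comparing the three functions near $0$, $1$ and $\infty$. The function $(\sqrt x-1)^2$ is convex, $1+S=\sum_i\alpha_ix_i$, and $P-\bar P=\bar P(x_i^{\gamma_i}-1)$ for each $i$. Therefore
\begin{equation}\label{comp}
c\psi^2\le\sum_i\alpha_iG_i\le C(P-\bar P)S .
\end{equation}
As $S=2\psi+\psi^2$, we have $S^2+|S|^3\le C(\psi^2+\psi^6)$. By \eqref{GN} and \eqref{comp},
\begin{equation}\label{Sest}
\norm S_2^2+\norm S_3^3\le C\norm\psi_2^2\le C\min\{E,Q\}.
\end{equation}

Define
\[
\varphi(r,t)=r^{-m}\int_{r_0}^rS(s,t)s^m\,ds,\qquad \boldsymbol\varphi=\varphi\,\frac xr .
\]
Then $\dv\boldsymbol\varphi=S$, $\boldsymbol\varphi=0$ on $\partial\Omega$, and $\varphi_t=-\sum_jR_ju_j/\bar\rho_j$. We claim that
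\begin{equation}\label{phi}
\norm\varphi_\infty\le C\norm S_2,\qquad \norm{\nabla\boldsymbol\varphi}_q\le C\norm S_q\quad(q=2,3),\qquad |\nabla\boldsymbol\varphi|\le C\Lambda .
\end{equation}
The first bound is the Cauchy--Schwarz inequality. Since $\varphi_r=S-m\varphi/r$ and $|S|\le C\Lambda$, the other two reduce to bounds for $\varphi/r$, which are immediate in a shell. In the disc we write $\varphi/r=\int_0^1S(r\sigma,t)\sigma\,d\sigma$, and use Minkowski's inequality and \eqref{Rlog}.

Let $J=\sum_i\int R_iu_i\varphi\,dx$. By \eqref{Sest} and \eqref{phi}, $|J|\le CE$. Testing the sum of the momentum equations with $\boldsymbol\varphi$ gives
\[
J'=Q+\sum_i\int\big(R_iu_i\varphi_t+R_iu_i^2\varphi_r\big)dx-\sum_i\nu_i\int R_i\nabla\bu_i:\nabla\boldsymbol\varphi\,dx .
\]
Because $r^2\Lambda(r)$ is bounded, the first sum is at most $C\sum_i\int\Lambda R_iu_i^2\,dx\le C\cD$ in absolute value. Because $R_i\le\bar\rho_i(1+S)$,
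\[
\int R_i|\nabla\boldsymbol\varphi|^2dx\le C\big(\norm S_2^2+\norm S_3^3\big)\le CQ .
\]
So the second sum is at most $C\sqrt{\cD Q}$ in absolute value, and $J'\ge Q/2-C\cD$. Also $E\le C(\cD+Q)$, by \eqref{comp} and $u_i^2\le L^2u_i^2/r^2$. For a small fixed $\delta>0$, the function $E-\delta J$ is therefore comparable to $E$, and
\[
(E-\delta J)'\le-\tfrac12\cD-\tfrac\delta2Q\le-c(E-\delta J).
\]
This proves the decay of $E$.

For \eqref{L1}, consider
\[
y(r)=\int_{r_0}^r\big(R_i(\sigma,s)-R_i(\sigma,t)\big)\sigma^md\sigma=-r^m\int_t^s(R_iu_i)(r,\tau)\,d\tau .
\]
With norms in $L^1((r_0,L),dr)$, we have $\norm y\le C\sqrt{E(t)}$. By \eqref{BD} and \eqref{Rlog}, $\norm{y''}\le C$. The interpolation inequality $\norm{y'}^2\le C\norm y(\norm y+\norm{y''})$ now gives \eqref{L1}.
\end{proof}

\subsection{An entropy estimate slightly above the exponent two}

\begin{prop}\label{Lp}
There are $\varepsilon_0\in(0,1/2]$ and $C_1>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and $p=2+\varepsilon$,
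\begin{equation}\label{Lpest}
\sum_i\norm{R_i^{1/p}(t)}_{W^{1,p}}^p\le C_\varepsilon e^{C_1\varepsilon^2t},\qquad t\ge0 .
\end{equation}
The constant $C_1$ does not depend on $\varepsilon$.
\end{prop}

\begin{proof}
By \eqref{Vbound} and Proposition \ref{decay}, we can choose $\varepsilon_0$ so small that
\begin{equation}\label{up}
\sum_i\int R_i|u_i|^pdx\le2V^\varepsilon E\le C\qquad\text{for }0<\varepsilon\le\varepsilon_0 .
\end{equation}
Put
\[
Y=\sum_i\frac1{\nu_i}\int R_i|v_i|^pdx,\qquad X_i=\frac{\alpha_iv_i}{\nu_i},\qquad U=\sum_j\frac{\alpha_ju_j}{\nu_j}.
\]
By \eqref{Pr}, $P_r=\Gamma P(X_1+X_2-U)$. So \eqref{veq} and the mass equations give
\[
\frac1pY'=-\int\Gamma P\,(X_1+X_2-U)\big(X_1|v_1|^\varepsilon+X_2|v_2|^\varepsilon\big)dx .
\]
We estimate the part containing $X_1+X_2$ by Lemma \ref{alg}. For the part containing $U$, Young's inequality gives
\[
\alpha_i\alpha_j|u_j||v_i|^{p-1}\le\varepsilon^2\alpha_i|v_i|^p+C_\varepsilon\alpha_j|u_j|^p .
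\]
Since $P\alpha_i\le C(1+P)R_i$ by \eqref{Prho}, we conclude from \eqref{up} that
\[
Y'\le\big(1+\norm P_\infty\big)\big(C\varepsilon^2Y+C_\varepsilon\big),
\]
where $C$ is independent of $\varepsilon$. Gronwall's inequality and \eqref{Vbound} yield $Y\le C_\varepsilon e^{C_1\varepsilon^2t}$. Finally, $\norm{R_i^{1/p}}_p^p=M_i$ and $|\nabla R_i^{1/p}|^p=(p\nu_i)^{-p}R_i|v_i-u_i|^p$. Together with \eqref{up}, this proves \eqref{Lpest}.
\end{proof}

\subsection{Uniform convergence up to the center}

\begin{prop}\label{Cconv}
There are continuous radial functions $R_i^\infty\ge0$ on $\overline\Omega$ such that
\begin{equation}\label{C0}
\norm{P(t)-\bar P}_\infty+\sum_i\norm{R_i(t)-R_i^\infty}_\infty\le Ce^{-ct}.
\end{equation}
Moreover,
\begin{equation}\label{ub}
c\le P\le C,\qquad c\le\rho_i\le C,\qquad cR_j\le b_j\le CR_j\le C ,
\end{equation}
and each $b_j(\cdot,t)$ converges uniformly to a continuous function $b_j^\infty\ge0$.
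\end{prop}

\begin{proof}
Fix $\varepsilon=\min\{\varepsilon_0,c_1/(4C_1)\}$ and $p=2+\varepsilon$. For $t\le s\le t+1$, let $g=R_i^{1/p}(s)-R_i^{1/p}(t)$. Then $|g|^p\le|R_i(s)-R_i(t)|$. By \eqref{GN}, \eqref{L1} and \eqref{Lpest},
\[
\norm g_\infty^{p^2}\le C\big(\norm g_{W^{1,p}}^p\big)^2\big(\norm g_p^p\big)^{\varepsilon}
\le Ce^{(2C_1\varepsilon^2-c_1\varepsilon)t}\le Ce^{-c_1\varepsilon t/2}.
\]
Summing over unit time intervals, we see that $R_i^{1/p}$ converges uniformly at an exponential rate. The same is then true of $R_i$ and $S$. The limit of $S$ is zero, by \eqref{Sest} and Proposition \ref{decay}.

The numbers $x_1-1$ and $x_2-1$ have the same sign, so
\[
|S|\ge\min_i|x_i-1|=\min_i\big|(P/\bar P)^{1/\gamma_i}-1\big| .
\]
This proves the assertions on $P$ and $\rho_i$ for large $t$. On bounded time intervals they follow from Theorem \ref{T1}. The assertions on $b_j$ follow from its definition and $\alpha_j=R_j/\rho_j(P)$.
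\end{proof}

\section{Uniform positive lower bounds and large-time behavior}\label{S5}

We say that a nonnegative function $\sigma(t)$ is \emph{subexponential} if for every $\varepsilon>0$ there is $C_\varepsilon$ such that $\sigma(t)\le C_\varepsilon e^{\varepsilon t}$ for all $t$. Sums, products, positive powers, primitives and running suprema of such functions are subexponential.

\subsection{A weighted maximum principle for the effective velocities}

We start with a bound for the momenta. It rests on the fact that a planar radial vector field is bounded by its Dirichlet norm, which was used for one fluid in \cite{HMZ}.

\begin{lema}\label{mom}
The function $\eta(t)=\sum_i\norm{R_iu_i(t)}_\infty$ belongs to $L^1(0,\infty)$.
\end{lema}

\begin{proof}
Integrate $\partial_r(R_iu_i)^2$ from $r_0$. Using \eqref{ub} and \eqref{BD}, we obtain
\begin{align*}
\norm{R_iu_i}_\infty^2&\le C\int R_i\frac{|u_i|}r|\partial_ru_i|\,dx+C\norm{R_iu_i}_\infty\int R_i\frac{|u_i|}r|w_i|\,dx\\
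&\le C\cD+C\norm{R_iu_i}_\infty\sqrt{\cD}.
\end{align*}
Hence $\eta\le C\sqrt\cD$. The lemma follows because $\int_t^{t+1}\cD\,ds\le E(t)\le Ce^{-ct}$.
\end{proof}

The next proposition is the main step of this section. It allows the limits $b_j^\infty$ to vanish.

\begin{prop}\label{transport}
Let $y_i,g_i$ be continuous on $[r_0,L]\times[0,\infty)$, with $y_i$ of class $C^1$ along the flow of $u_i$, and suppose that
\[
D_iy_i+\frac{b_1y_1+b_2y_2}{\rho_i}=g_i,\qquad i=1,2 .
\]
Write $\norm y_\infty=\max_i\norm{y_i}_\infty$, and similarly for $g$. Assume that
\[
\norm{g(t)}_\infty\le\zeta(t)\big(1+\norm{y(t)}_\infty\big)+\sigma(t),
\]
where $0\le\zeta\in L^1(0,\infty)$ and $\sigma$ is subexponential. Then $\norm{y(t)}_\infty$ is subexponential.
\end{prop}

\begin{proof}
Let $0<\varepsilon<1$. In this proof, $C$ does not depend on $\varepsilon$.

\emph{Step 1: the weights.} Extend $b_j^\infty$ to $\mathbb R$ by its endpoint values. Choose $\delta>0$ such that $|b_j^\infty(r)-b_j^\infty(r')|<\varepsilon$ whenever $|r-r'|\le\delta$. Let $\omega_j(r)$ be the convolution of $\max\{b_j^\infty,2\varepsilon\}+2\varepsilon$ with a standard mollifier supported in $(-\delta,\delta)$. Then
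\[
b_j^\infty+\varepsilon\le\omega_j\le b_j^\infty+5\varepsilon,\qquad \omega_j'=0\ \text{ wherever }b_j^\infty\le\varepsilon .
\]
Choose $t_\varepsilon$ such that $|b_j-b_j^\infty|\le\varepsilon/2$ for $t\ge t_\varepsilon$. For such $t$, \eqref{ub} gives $R_j\ge c\varepsilon$ wherever $\omega_j'\ne0$. Consequently,
\begin{equation}\label{weights}
\varepsilon\le\omega_j\le C,\qquad b_j\le\omega_j\le b_j+6\varepsilon,\qquad |u_j\omega_j'|\le C_\varepsilon\eta(t)\qquad(t\ge t_\varepsilon).
\end{equation}

\emph{Step 2: comparison.} Put $Z(t)=\max_j\norm{\omega_jy_j(t)}_\infty$ and $\kappa_i=b_i/\rho_i\in[0,C]$. For $\{i,j\}=\{1,2\}$,
\[
D_i(\omega_iy_i)+\kappa_i\omega_iy_i=-\frac{\omega_i}{\rho_i}\,b_jy_j+u_i\omega_i'y_i+\omega_ig_i .
\]
By \eqref{weights}, $|b_jy_j|\le Z$ and $\omega_i/\rho_i\le\kappa_i+C\varepsilon$. So the right side is at most $\kappa_iZ+\beta$ in absolute value, where
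\[
\beta(t)=\big(C\varepsilon+C_\varepsilon\eta(t)\big)Z(t)+C\norm{g(t)}_\infty .
\]
Let $\widetilde Z(t)=Z(t_\varepsilon)+\int_{t_\varepsilon}^t\beta\,ds$. Each function $\xi=\pm\omega_iy_i-\widetilde Z$ satisfies
\[
D_i\xi+\kappa_i\xi\le\kappa_i(Z-\widetilde Z),\qquad \xi(\cdot,t_\varepsilon)\le0 .
\]
The flow of $u_i$ maps $[r_0,L]$ onto itself. Integrate along it, and take the maximum over $r$, over $i$ and over the sign. This gives
\[
(Z-\widetilde Z)_+(t)\le C\int_{t_\varepsilon}^t(Z-\widetilde Z)_+\,ds .
\]
Hence $Z\le\widetilde Z$.

\emph{Step 3: conclusion.} Since $\norm y_\infty\le Z/\varepsilon$, we have
\[
\widetilde Z'\le\big(C\varepsilon+C_\varepsilon(\eta+\zeta)\big)\widetilde Z+C(\zeta+\sigma).
\]
The functions $\eta$ and $\zeta$ are integrable, and $\sigma\le C_\varepsilon e^{\varepsilon t}$. Gronwall's inequality gives $\norm{y(t)}_\infty\le C_\varepsilon e^{(C+1)\varepsilon t}$ for $t\ge t_\varepsilon$. On $[0,t_\varepsilon]$ the function $y$ is bounded. As $\varepsilon$ is arbitrary, the proposition follows.
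\end{proof}

\begin{prop}\label{Vsub}
The function $V$ is subexponential.
\end{prop}

\begin{proof}
By \eqref{ub}, the right side of \eqref{vintro} is bounded by $C\eta$. Lemma \ref{mom} and Proposition \ref{transport} show that $\norm{v_i}_\infty$ is subexponential. Next, $\norm{f_i}_\infty\le C(\eta+\sum_j\norm{v_j}_\infty)$. Lemma \ref{maxp}, applied to \eqref{ueq}, gives $\norm{u_i(t)}_\infty\le C+\int_0^t\norm{f_i}_\infty ds$, which is subexponential.
\end{proof}

\subsection{Decay of the velocities and of the pressure gradient}

\begin{prop}\label{udecay}
We have $\norm{\bu_i(t)}_{C^1}\le Ce^{-ct}$.
\end{prop}

\begin{proof}
The energy does not yet control $u_i$ where $R_i$ is small, so we argue with \eqref{ueq} directly. Let $\mathbf H$ be the radial solution of
\[
\partial_t\mathbf H-\nu_i\Delta\mathbf H=-\nabla h_i,\qquad \mathbf H|_{\partial\Omega}=0,\qquad \mathbf H|_{t=0}=0 .
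\]
It is classical for $t>0$, since $\nabla h_i$ is H\"older continuous there. We have
\[
\frac12\frac d{dt}\norm{\mathbf H}_2^2+\nu_i\norm{\nabla\mathbf H}_2^2=\int\big(h_i-h_i(\bar P)\big)\dv\mathbf H\,dx .
\]
By \eqref{C0}, \eqref{ub} and Poincar\'e's inequality, $\norm{\mathbf H}_2\le Ce^{-ct}$. On the other hand, $|\nabla h_i|=|f_i|\le CV$, so Lemma \ref{heat} gives $\norm{\mathbf H}_{C^{3/2}}\le CV$. For some $\vartheta\in(0,1)$ depending only on $N$, interpolation and Proposition \ref{Vsub} yield
\[
\norm{\mathbf H}_{C^1}\le C\norm{\mathbf H}_2^\vartheta\norm{\mathbf H}_{C^{3/2}}^{1-\vartheta}\le Ce^{-ct}.
\]
The difference $y=u_i-H$ satisfies
\[
y_t-\nu_i\cL y-(v_i-2u_i)y_r=(v_i-2u_i)H_r ,
\]
and the right side decays exponentially in $L^\infty$. By Lemma \ref{maxp}, so does $y$. Hence $\norm{u_i}_\infty\le Ce^{-ct}$.

For $t\ge1$, put $K(t)=\sup_{1\le s\le t}\norm{\bu_i(s)}_{C^{3/2}}$, which is finite. Apply Duhamel's formula to \eqref{ueq} from time $1$. Lemma \ref{heat} and the inequality
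\begin{equation}\label{interp}
\norm{\bu_i}_{C^1}\le C\norm{\bu_i}_\infty^{1/3}\norm{\bu_i}_{C^{3/2}}^{2/3}
\end{equation}
give $K\le C+CV(1+K^{2/3})$. So $K\le CV^3$, and $K$ is subexponential. A second use of \eqref{interp} finishes the proof.
\end{proof}

\begin{prop}\label{Pdecay}
We have $R_i^\infty\in C^1$, and
\begin{equation}\label{C1}
\norm{P_r(t)}_\infty+\sum_i\norm{R_i(t)-R_i^\infty}_{C^1}\le Ce^{-ct}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{bder}, \eqref{ub} and Proposition \ref{udecay}, the right side of \eqref{zeq} is bounded by
\[
Ce^{-ct}\big(1+\norm z_\infty\big)+CV^2 .
\]
Propositions \ref{transport} and \ref{Vsub} show that $\norm z_\infty$ is subexponential. So is $\norm{\partial_rw_i}_\infty$, because $\partial_rw_i=z_i-\partial_ru_i$. Differentiating \eqref{Pr} and $\nu_i\partial_rR_i=R_iw_i$, we obtain
\[
\norm{P_{rr}}_\infty+\norm{\partial_r^2R_i}_\infty\le C\Big(V^2+\sum_j\norm{\partial_rw_j}_\infty\Big),
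\]
and the right side is subexponential. On the interval $[r_0,L]$ we have
\[
\norm{g'}_\infty^2\le C\norm g_\infty\big(\norm g_\infty+\norm{g''}_\infty\big).
\]
Apply this to $g=P(t)-\bar P$, and to $g=R_i(s)-R_i(t)$ with $t\le s\le t+1$. In both cases \eqref{C0} gives $\norm{g'}_\infty\le Ce^{-ct}$. Summation over unit time intervals proves \eqref{C1}.
\end{proof}

\subsection{The proof of Theorem \ref{T2}}

By \eqref{ub} and \eqref{C1},
\[
\int_0^\infty\norm{f_i}_\infty dt\le C\int_0^\infty\norm{P_r}_\infty dt\le C .
\]
Integrating \eqref{veq} along characteristics, we find that $v_i$ is bounded uniformly in time. So is $u_i$, by Proposition \ref{udecay}. Thus $V\le C$, and \eqref{RV} gives $R_i\ge c$. Since $c\le\rho_i\le C$, both volume fractions $\alpha_i=R_i/\rho_i$ have a positive lower bound. As their sum is one, \eqref{unif} follows.

Set $\alpha_i^\infty=R_i^\infty/\bar\rho_i$. By \eqref{C0} and \eqref{C1}, $P\to\bar P$ and $\alpha_i=R_i/\rho_i(P)\to\alpha_i^\infty$ in $C^1$ at an exponential rate. The limits $\alpha_i^\infty$ are strictly positive and their sum is one. Together with Proposition \ref{udecay}, this proves \eqref{conv}. \qed

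\section{Appendix}\label{S6}

The first lemma is the elementary inequality behind Proposition \ref{Lp}. The point is that its right side is quadratic in $\varepsilon$, uniformly in the volume fractions.

\begin{lema}\label{alg}
Let $0<\varepsilon\le1/2$, $\nu_i>0$, $\alpha_i\in(0,1)$ and $v_i\in\mathbb R$, and put $X_i=\alpha_iv_i/\nu_i$. Then
\[
(X_1+X_2)\big(X_1|v_1|^\varepsilon+X_2|v_2|^\varepsilon\big)\ge-\frac{\varepsilon^2}{\nu_1\nu_2}\sum_i\alpha_i|v_i|^{2+\varepsilon}.
\]
\end{lema}

\begin{proof}
Denote the left side by $I$. We may assume that $v_1v_2<0$, since otherwise $I\ge0$. By symmetry we may also assume that $\theta=|v_1/v_2|\ge1$. With $x=|X_1|$ and $y=|X_2|$,
\[
I=|v_2|^\varepsilon(x-y)(\theta^\varepsilon x-y).
\]
If $y\le x$, then $I\ge0$. If $y>x$, then $\alpha_1\theta\le\nu_1/\nu_2$. In that case we minimize the quadratic in $y$, and use $\theta^\varepsilon-1\le\varepsilon\theta^\varepsilon\log\theta$:
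\begin{align*}
-I\le\frac14|v_2|^\varepsilon x^2(\theta^\varepsilon-1)^2
&\le\frac{\varepsilon^2}{4\nu_1^2}\,\alpha_1|v_1|^{2+\varepsilon}\cdot\alpha_1\theta^\varepsilon\log^2\theta\\
&\le\frac{\varepsilon^2}{4\nu_1\nu_2}\,\alpha_1|v_1|^{2+\varepsilon}\cdot\theta^{-1/2}\log^2\theta .
\end{align*}
It remains to note that $\theta^{-1/2}\log^2\theta\le16e^{-2}<4$ for $\theta\ge1$.
\end{proof}

The next estimate does not depend on the size of the drift.

\begin{lema}\label{maxp}
Let $y$ be continuous on $[r_0,L]\times[0,T]$, of class $C^{2,1}_{r,t}$ on $(r_0,L)\times(0,T]$, and zero at $r=r_0$ and $r=L$. Suppose that
\[
y_t-\nu\cL y-By_r=g,
\]
where $\nu>0$, $B$ is any function, and $g$ is continuous on $[r_0,L]\times[0,T]$. Then, with $\lambda=\nu m/L^2$,
\[
\norm{y(t)}_\infty\le e^{-\lambda t}\norm{y(0)}_\infty+\int_0^te^{-\lambda(t-s)}\norm{g(s)}_\infty ds .
\]
\end{lema}

\begin{proof}
Call the right side $k(t)$, and let $\xi=\pm y-k$. Since $k\ge0$ and $\nu m/r^2\ge\lambda$,
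\[
\xi_t-\nu\xi_{rr}-\Big(B+\frac{\nu m}r\Big)\xi_r+\frac{\nu m}{r^2}\xi\le0 .
\]
On the parabolic boundary, $\xi\le0$. At a positive maximum elsewhere, the left side would be strictly positive. Hence $\xi\le0$.
\end{proof}

Finally, we recall standard properties of the heat semigroup; see \cite[Chapter 3]{Lunardi}.

\begin{lema}\label{heat}
Let $e^{t\Delta}$ be the Dirichlet heat semigroup on a smooth bounded domain $\Omega$. It is bounded and strongly continuous on $\{g\in C^1:g|_{\partial\Omega}=0\}$. For $t>0$,
\[
\norm{e^{t\Delta}g}_{C^k}\le Ct^{-k/2}e^{-ct}\norm g_\infty,\qquad k=1,\tfrac32 .
\]
If $g\in C^2$ vanishes on $\partial\Omega$, then $\norm{e^{t\Delta}g}_{C^{3/2}}\le C\norm g_{C^2}$ for all $t\ge0$.
\end{lema}

\end{document}
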